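\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\norm}{Norm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mP}{\mathfrak{P}}
\newcommand{\rb}{\overline{\rho}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}

\begin{document}

\title[The five-sixths theorem]{A short proof of the five-sixths theorem\\
for the Fermat equation over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitas and Siksek gave an $S$-unit criterion for the asymptotic Fermat's Last
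Theorem over a totally real field. They applied it to five-sixths of real
quadratic fields, and to almost all of them under an Eichler--Shimura
conjecture. We give shorter proofs of these results at full strength. The
density theorem is obtained by an elementary count, based on a Pell equation and
a Ramanujan--Nagell equation. This replaces the sieve modulo Mersenne numbers and
saves a power in the hardest case. The criterion is simplified by twisting the
Frey curve before lowering the level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Wiles' method was first carried over to the Fermat equation over a field other
than $\Q$ by Jarvis and Meekin \cite{JM}, who treated $\Q(\sqrt{2})$. Freitas and
Siksek \cite{FS} then showed that, for large exponents, the problem over a
totally real field is controlled by an $S$-unit equation. They analysed that
equation for almost all real quadratic fields; see \cite{OS} for a survey of
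later work. For $\Q(\sqrt{d})$ with $d\equiv 5 \pmod 8$ their conclusion depends
on a conjecture, which accounts for the proportion $5/6$. Very recently Freitas
and Kraus \cite{FK} have treated almost all $d$ in this last class
unconditionally. Their arguments supplement the five-sixths theorem. The purpose
of this paper is to simplify the proof of that theorem itself.

\subsection{The results}
Let $K$ be a totally real field. A solution of
\begin{equation}\label{eqn:Fermat}
a^p+b^p+c^p=0, \qquad a,b,c\in K,
\end{equation}
is \textbf{non-trivial} when $abc\ne 0$. We say that \textbf{asymptotic FLT}
holds over $K$ if the primes $p$ admitting a non-trivial solution are bounded,
and that it holds \textbf{effectively} if a bound can be computed.
Theorems~\ref{thm:quad}--\ref{thm:density} below are Theorems 1--4 of \cite{FS}.
The main ones are Theorems~\ref{thm:gen} and~\ref{thm:density}; the other two
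cost only a few more lines.

\begin{thm}\label{thm:quad}
Asymptotic FLT holds effectively over $\Q(\sqrt{d})$, with $d\ge2$ squarefree,
in each of these cases:
\begin{enumerate}
\item[(i)] $d\equiv 3 \pmod 8$;
\item[(ii)] $d\equiv 6,10 \pmod{16}$;
\item[(iii)] $d\equiv 2\pmod{16}$, and a prime $q\equiv 5,7 \pmod 8$ divides $d$;
\item[(iv)] $d\equiv 14\pmod{16}$, and a prime $q\equiv 3,5 \pmod 8$ divides $d$.
\end{enumerate}
\end{thm}

By a \textbf{newform} we always mean a cuspidal Hilbert newform over $K$ of
parallel weight $2$ and trivial character. It \textbf{comes from} an elliptic
curve over $K$ if their $L$-functions agree and its level is the conductor of the
curve.

\begin{conj}[Eichler--Shimura]\label{conj:ES}
Every newform over $K$ with rational eigenvalues comes from an elliptic curve.
\end{conj}

\begin{thm}\label{thm:five}
If $d>5$ is squarefree, $d\equiv5\pmod 8$, and Conjecture~\ref{conj:ES} is true
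for $\Q(\sqrt d)$, then asymptotic FLT holds effectively over $\Q(\sqrt d)$.
\end{thm}

Let $S$ be the set of primes of $K$ dividing $2$. Let $T$ consist of those
$\mP\in S$ with residue field $\F_2$, and $U$ of those with $3\nmid v_\mP(2)$. We
say that $K$ satisfies \textbf{(ES)} if $[K:\Q]$ is odd, or $T\neq\emptyset$, or
Conjecture~\ref{conj:ES} is true for $K$. Consider the $S$-unit equation
\begin{equation}\label{eqn:sunit}
\lambda+\mu=1,\qquad \lambda,\mu\in\OO_S^*,
\end{equation}
and for any $\lambda\in K\setminus\{0,1\}$ and prime $\fq$ put
$h_\fq(\lambda)=\max\{|v_\fq(\lambda)|,\,|v_\fq(1-\lambda)|\}$.

\begin{thm}\label{thm:gen}
Asymptotic FLT holds over a totally real field $K$ satisfying (ES), provided that
each solution of \eqref{eqn:sunit} has at least one of the following properties:
\begin{enumerate}
\item[(A)] $h_\mP(\lambda)\le 4v_\mP(2)$ for some $\mP\in T$;
\item[(B)] $h_\mP(\lambda)\le 4v_\mP(2)$ and
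$v_\mP(\lambda\mu)\equiv v_\mP(2)\pmod 3$ for some $\mP\in U$.
\end{enumerate}
For real quadratic $K$ the conclusion is effective.
\end{thm}

The rational solutions of \eqref{eqn:sunit} are $(2,-1)$, $(-1,2)$ and
$(1/2,1/2)$. As in \cite{FS}, all others are called \textbf{relevant}. Let $\cC$
be the set of squarefree $d\ge2$ for which $\Q(\sqrt d)$ contains no relevant
solution, and let $\cD=\{d\in\cC : d\not\equiv 5\pmod 8\}$. The \textbf{relative
density} of such a set is the limit, as $X\to\infty$, of the proportion of
squarefree $d\in[2,X]$ that it contains.

\begin{thm}\label{thm:density}
The sets $\cC$ and $\cD$ have relative densities $1$ and $5/6$. Asymptotic FLT
holds effectively over $\Q(\sqrt d)$ for every $d\in\cD$, and, granted
Conjecture~\ref{conj:ES}, for every $d\in\cC$.
\end{thm}

\subsection{The approach over general totally real fields}
We keep the strategy of \cite{FS}, which is to compare images of inertia for the
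Frey curve and for a curve produced by level lowering. We also use the same
general theorems of the modular method, listed in Section~\ref{sec:background}.

In \cite{FS} the level is lowered first. To attach an elliptic curve to the
resulting newform, the form is then twisted, and the level of the twist is found
by comparison with the conductor of its residual representation
\cite[Corollary 2.2]{FS}. Here the Frey curve is twisted at the outset, by an
element of a fixed finite set, so that it is multiplicative at the primes of $T$.
These primes then divide the level exactly once, and that corollary is not
needed. A single condition on the eigenvalues gives both rationality and full
$2$-torsion, two steps whose details are omitted in \cite{FS}.

\subsection{The approach over real quadratic fields}
As in \cite{FS}, the heart of Theorem~\ref{thm:density} is that few integers $d$
occur as the squarefree part of
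\begin{equation}\label{eqn:four}
(2^s+2^t+1)(2^s+2^t-1)(2^s-2^t+1)(2^s-2^t-1),\qquad s>t\ge0.
\end{equation}
Freitas and Siksek sieve modulo Mersenne numbers, using the Primitive Divisor
Theorem and the Prime Number Theorem. We count the pairs $(s,t)$ directly.
Multiplying the factors in pairs gives two Pell equations, and these force
$t\ll d^{1/4}\log d$. One of the last two factors has squarefree part
$A\le\sqrt d$, and $t$ and $A$ determine $s$ up to $O(1)$ choices. So only
$O(X^{3/4}\log X)$ values $d\le X$ occur. The rest of the density argument needs
only Dirichlet's theorem and the density of squarefree integers.

\subsection{Relation to other work}
Conditions (A) and (B), their link with inertia, and the passage by norms to
\eqref{eqn:four} are due to Freitas and Siksek. Normalizing a Frey curve at $2$
is classical over $\Q$, and is done for particular quadratic fields in
\cite{FSsmall}. The argument with eigenvalues goes back to Mazur (see
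\cite[\S2]{OS} and \cite[\S2]{FK}), and the use of Katz's theorem follows
\c{S}eng\"un and Siksek \cite[Lemma 7.5]{SS}.

The two Diophantine lemmas of Section~\ref{sec:density} are of a classical kind.
Lemma~\ref{lem:Pell} is in the spirit of St{\o}rmer's method. Lemma~\ref{lem:RN}
is proved by Skolem's $p$-adic method, and much sharper versions are known
\cite{Apery}, \cite{BS}. What appears to be new is their combination to count the
values of \eqref{eqn:four}. For the case $t=0$, other proofs by Meyerowitz, Helms
and others are mentioned at the end of \cite{FS}. We have not seen them and claim
no novelty in that case.

\subsection{Notational conventions}
The letter $p$ denotes a rational prime, and $\fq$ a prime of $K$ with valuation
$v_\fq$, norm $N\fq$ and inertia group $I_\fq$. For an elliptic curve $E/K$ we
write $\rb_{E,p}$ for the Galois representation on $E[p]$, and
\[
n_\fq(E)=\#\rb_{E,p}(I_\fq).
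\]
For a newform $\ff$ and a prime $\varpi\mid p$ of its eigenvalue field $\Q_\ff$,
the associated residual representation is $\rb_{\ff,\varpi}$. If $\fq$ divides
neither $p$ nor the level, it is unramified at $\fq$, with Frobenius trace
$a_\fq(\ff)\bmod\varpi$. Constants implied by $O$ and $\ll$ are absolute.

\section{Theoretical Background}\label{sec:background}
We quote five general theorems. None of them concerns the Fermat equation or
$S$-units.

\subsection{Modularity and irreducibility}

\begin{thm}[Freitas, Le Hung, Siksek \cite{FLS}]\label{thm:mod}
The non-modular elliptic curves over a totally real field $K$ have only finitely
many $j$-invariants. If $K$ is real quadratic there are no such curves.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{FSirr}}]\label{thm:irr}
Let $K$ be totally real. If $p$ exceeds an effective constant depending only on
$K$, then $\rb_{E,p}$ is irreducible for every $E/K$ that is semistable at the
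primes above $p$.
\end{thm}

The reference assumes that $K/\Q$ is Galois. The general case follows by base
change to the Galois closure, which is again totally real.

\subsection{Level lowering}

\begin{thm}[Fujiwara \cite{Fuj}, Jarvis \cite{Jar}, Rajaei \cite{Raj}]\label{thm:ll}
Let $p\ge7$ be unramified in the totally real field $K$, and let $E/K$ be modular
with $\rb_{E,p}$ irreducible. Let $\Sigma$ be a finite set of primes not dividing
$p$. Suppose that at each $\fq\notin\Sigma$ the curve $E$ is semistable and its
minimal discriminant has valuation divisible by $p$. Then
$\rb_{E,p}\sim\rb_{\ff,\varpi}$ for some newform $\ff$ whose level divides the
$\Sigma$-part of the conductor of $E$, and some $\varpi\mid p$.
\end{thm}

This is the usual combination of the three cited results, as recorded in
\cite[\S2.3]{FS}. Outside $\Sigma$, the representation is unramified at
$\fq\nmid p$ and finite at $\fq\mid p$. One adds an auxiliary prime to the level
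by \cite[Theorem 5]{Raj}, removes the primes $\fq\nmid p$ by the main theorem of
\cite{Raj} and the primes $\fq\mid p$ by \cite[Theorem 6.2]{Jar}, and removes the
auxiliary prime by \cite{Fuj}.

\subsection{Eichler--Shimura and $2$-torsion}

\begin{thm}[see \cite{Bla}, \cite{Zha}]\label{thm:ES}
A newform with rational eigenvalues comes from an elliptic curve if $[K:\Q]$ is
odd, or if some prime divides its level exactly once.
\end{thm}

\begin{thm}[{Katz \cite[Theorem 2]{Katz}}]\label{thm:Katz}
If $4\mid\#E(\F_\fq)$ for all but finitely many $\fq$, then $E$ is $K$-isogenous
to a curve whose group of $K$-rational torsion points has order divisible by $4$.
\end{thm}

The isogenous curve may be taken to have full $2$-torsion over $K$. Indeed, if it
has a rational point $Q$ of order $4$, pass to its quotient by
$\langle 2Q\rangle$. There the images of $Q$ and of the $2$-torsion give two
distinct rational points of order $2$.

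\section{Computations}

\subsection{Valuations of $j$}
An elliptic curve with full $2$-torsion over $K$ has a model
$y^2=(x-e_1)(x-e_2)(x-e_3)$. Put $\lambda=(e_3-e_1)/(e_2-e_1)$ and
$\mu=1-\lambda$. Its $j$-invariant is
\[
j=j(\lambda)=2^8(1-\lambda\mu)^3(\lambda\mu)^{-2},
\]
which is non-zero because $K$ is real. Let $h=h_\fq(\lambda)$. If $h=0$ then
$v_\fq(j)\ge0$. If $h>0$ then $(v_\fq(\lambda),v_\fq(\mu))$ is $(h,0)$, $(0,h)$
or $(-h,-h)$, and in each case
\begin{equation}\label{eqn:vj}
v_\fq(j)=8v_\fq(2)-2h.
\end{equation}
Hence for every $\fq$,
\begin{equation}\label{eqn:dict}
v_\fq(j)\ge0\iff h_\fq(\lambda)\le4v_\fq(2),
\qquad
v_\fq(j)\equiv v_\fq(\lambda\mu)-v_\fq(2)\pmod 3.
\end{equation}
In particular, $(\lambda,\mu)$ solves \eqref{eqn:sunit} exactly when $j$ is
integral outside $S$, and (A), (B) are respectively equivalent to
\begin{enumerate}
\item[(A$'$)] $v_\mP(j)\ge0$ for some $\mP\in T$;
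\item[(B$'$)] $v_\mP(j)\ge0$ and $3\mid v_\mP(j)$ for some $\mP\in U$.
\end{enumerate}

\subsection{Images of inertia}
The next lemma is standard (compare \cite[\S3.3]{FS}).

\begin{lem}\label{lem:inertia}
Let $E/K$ have $j$-invariant $j\ne0$, and let $p\ge5$ and $\fq\nmid p$.
\begin{enumerate}
\item[(i)] $p\mid n_\fq(E)$ if and only if $v_\fq(j)<0$ and $p\nmid v_\fq(j)$.
\item[(ii)] If $\fq\mid2$ and $v_\fq(j)\ge0$, then $3\mid n_\fq(E)$ if and only
if $3\nmid v_\fq(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the maximal unramified extension of $K_\fq$. If $v_\fq(j)<0$, then $E$
is a quadratic twist of a Tate curve whose parameter has valuation $-v_\fq(j)$
\cite[V.5.3]{Sil}. The $p$-torsion field of the Tate curve over $F$ is generated
by a $p$-th root of this parameter, which gives (i) in this case.

If $v_\fq(j)\ge0$, then $F(E[m])$ is the same field for all $m\ge3$ prime to
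$\fq$, and its degree over $F$ divides $24$ \cite[\S2]{ST}. This completes (i),
and shows in (ii) that $n_\fq(E)=[F(E[3]):F]$. The Galois group of this extension
lies in $\SL_2(\F_3)$, and its intersection with the normal subgroup of order $8$
has fixed field $F(\Delta^{1/3})$ \cite[\S5.3]{Serre}. All units of $F$ are
cubes, so $3\mid n_\fq(E)$ exactly when $3\nmid v_\fq(\Delta)$. Finally
$j=c_4^3/\Delta$.
\end{proof}

\subsection{The twisted Frey curve}
Fix one integral ideal in each ideal class of $K$. By weak approximation, fix
also a finite set $\Xi\subset\OO_K\setminus\{0\}$ that maps onto the finite group
$\prod_{\mP\in T}K_\mP^*/K_\mP^{*2}$. Let $\Sigma$ be the set of primes dividing
$2$, one of the fixed ideals, or an element of $\Xi$. It is finite and
independent of $p$.

\begin{lem}\label{lem:Frey}
Suppose that \eqref{eqn:Fermat} has a non-trivial solution, where $p>4[K:\Q]$ and
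no prime of $\Sigma$ divides $p$. Then there is an elliptic curve $E/K$ with full
$2$-torsion, whose invariants $\lambda,\mu$ are $p$-th powers in $K$, such that:
\begin{enumerate}
\item[(a)] at $\fq\notin\Sigma$, the curve is semistable and its minimal
discriminant has valuation divisible by $p$;
\item[(b)] at $\mP\in T$, the reduction is multiplicative and $p\mid n_\mP(E)$;
\item[(c)] at $\mP\in U$, either $p$ or $3$ divides $n_\mP(E)$;
\item[(d)] at $\fq\nmid 2p$, we have $p\nmid n_\fq(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Scale the solution so that $a,b,c$ generate one of the fixed ideals. For
$\xi\in\Xi$, to be chosen below, let
\[
E:\ y^2=x(x-\xi a^p)(x+\xi b^p).
\]
Then $\lambda=(-b/a)^p$ and $\mu=(-c/a)^p$, so $j$ is independent of $\xi$ and
$p$ divides every $h_\fq(\lambda)$. Also
\[
c_4=16\xi^2(a^{2p}-b^pc^p),\qquad \Delta=16\xi^6(abc)^{2p}.
\]
A prime outside $\Sigma$ divides at most one of $a,b,c$, so it cannot divide both
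$c_4$ and $\Delta$. This gives (a). If $\fq$ is odd and $v_\fq(j)<0$, then
$p\mid v_\fq(j)$ by \eqref{eqn:vj}. So (d) follows from
Lemma~\ref{lem:inertia}(i).

Let $\mP\in S$. If $h_\mP(\lambda)>0$, then $h_\mP(\lambda)\ge p>4v_\mP(2)$. By
\eqref{eqn:vj}, $v_\mP(j)$ is then negative and prime to $p$, so
$p\mid n_\mP(E)$. If $h_\mP(\lambda)=0$ and $\mP\in U$, then $v_\mP(j)$ is
non-negative and prime to $3$ by \eqref{eqn:dict}, so $3\mid n_\mP(E)$. This
proves (c).

If $\mP\in T$, then $h_\mP(\lambda)>0$, since $1$ is not a sum of two non-zero
elements of $\F_2$. Thus $p\mid n_\mP(E)$, and over $K_\mP$ some quadratic twist
of $E$ is a Tate curve. By the definition of $\Xi$, one choice of $\xi$ makes $E$
a Tate curve at every $\mP\in T$. This proves (b).
\end{proof}

\section{Level Lowering and Eichler--Shimura}

\begin{thm}\label{thm:curves}
Let $K$ satisfy (ES). There are a constant $B_K$ and a finite set $\cE$ of
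elliptic curves over $K$, with full $2$-torsion and good reduction outside
$\Sigma$, having the following property. If $p>B_K$ and $E$ is as in
Lemma~\ref{lem:Frey}, then $\rb_{E,p}\sim\rb_{E',p}$ for some $E'\in\cE$. For
real quadratic $K$, both $B_K$ and $\cE$ can be computed.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:mod}, only finitely many $\lambda$ belong to non-modular
curves. For each of these, one of $\lambda$, $1-\lambda$ is different from
$\pm1$, and so is a $p$-th power in $K$ for only finitely many $p$. Hence $E$ is
modular for large $p$. By Theorems~\ref{thm:irr} and~\ref{thm:ll}, for large $p$
we have $\rb_{E,p}\sim\rb_{\ff,\varpi}$, where the level of $\ff$ divides the
$\Sigma$-part of the conductor of $E$. By \cite[IV.10.4]{Sil} it therefore
divides
\[
\prod_{\fq\in\Sigma}\fq^{\,2+3v_\fq(3)+6v_\fq(2)}.
\]
By Lemma~\ref{lem:Frey}(b), each $\mP\in T$ divides the level at most once, as
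$E$ is multiplicative there, and at least once, as $\rb_{E,p}$ is ramified there.
Let $\cF$ be the finite set of all newforms whose level divides the displayed
ideal and is divisible exactly once by each $\mP\in T$.

For $\fq\notin\Sigma$ put
\[
\cA_\fq=\{t\in\Z \;:\; |t|\le N\fq+1,\quad t\equiv N\fq+1 \pmod 4\}.
\]
If also $\fq\nmid p$, the trace of Frobenius at $\fq$ on $E[p]$ is congruent
modulo $p$ to an element of $\cA_\fq$. For good reduction this follows from
Hasse's bound and the full $2$-torsion. For multiplicative reduction the trace is
$\pm(N\fq+1)$, and $N\fq$ is odd. Each $\ff\in\cF$ falls into one of two cases.

\emph{Case 1: $a_\fq(\ff)\notin\cA_\fq$ for some $\fq\notin\Sigma$.} If
$\rb_{E,p}\sim\rb_{\ff,\varpi}$, then $p$ divides the non-zero integer
\[
N\fq\cdot\prod_{t\in\cA_\fq}\norm_{\Q_\ff/\Q}\bigl(a_\fq(\ff)-t\bigr).
\]
We exclude $\ff$ by enlarging $B_K$.

\emph{Case 2: $a_\fq(\ff)\in\cA_\fq$ for all $\fq\notin\Sigma$.} By strong
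multiplicity one, $\ff$ equals its Galois conjugates, so its eigenvalues are
rational. By (ES), the definition of $\cF$ and Theorem~\ref{thm:ES}, it comes
from an elliptic curve $E'$. Since $\#E'(\F_\fq)=N\fq+1-a_\fq(\ff)$ is divisible
by $4$ for $\fq\notin\Sigma$, Theorem~\ref{thm:Katz} lets us take $E'$ with full
$2$-torsion. We put $E'$ in $\cE$.

This proves existence. Now let $K$ be real quadratic. Modularity then imposes no
condition on $p$, the bounds in Theorems~\ref{thm:irr} and~\ref{thm:ll} are
effective, and the newforms of a given level and their eigenvalues are computable
\cite{DV}. For each $\ff\in\cF$, search simultaneously for a prime as in Case~1
and for a curve $E'$ with full $2$-torsion from which $\ff$ comes. A candidate
$E'$ can be tested in finite time: being modular, it corresponds to exactly one
newform of level equal to its conductor, and comparing eigenvalues eventually
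rules out all the others. We have shown that one of the two searches succeeds,
and either outcome deals with $\ff$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}
Take $p$ as in Lemma~\ref{lem:Frey}, larger than $B_K$ and than all
$|v_\fq(j(E'))|$ with $E'\in\cE$ and $\fq\in\Sigma$. For real quadratic $K$ this
is an effective condition. A non-trivial solution of \eqref{eqn:Fermat} gives a
curve $E$ as in Lemma~\ref{lem:Frey} and, by Theorem~\ref{thm:curves}, a curve
$E'\in\cE$ with $n_\fq(E')=n_\fq(E)$ for all $\fq$. Write $j'=j(E')$.

For $\fq\in\Sigma\setminus S$, Lemmas~\ref{lem:Frey}(d) and~\ref{lem:inertia}(i)
and the size of $p$ give $v_\fq(j')\ge0$. Outside $\Sigma$ this holds by good
reduction. So the invariants $(\lambda',\mu')$ of $E'$ solve \eqref{eqn:sunit},
and by hypothesis $j'$ satisfies (A$'$) or (B$'$). Apply Lemma~\ref{lem:inertia}
to $E'$. Under (A$'$) we get $p\nmid n_\mP(E')$ for some $\mP\in T$, contrary to
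Lemma~\ref{lem:Frey}(b). Under (B$'$) neither $p$ nor $3$ divides $n_\mP(E')$ for
some $\mP\in U$, contrary to Lemma~\ref{lem:Frey}(c). \qed

\section{Proofs of Theorems~\ref{thm:quad} and~\ref{thm:five}}\label{sec:quad}
From now on $K=\Q(\sqrt d)$ with $d\ge2$ squarefree. Then $U=S$, and $T$ is empty
only for $d\equiv5\pmod8$. The rational solutions of \eqref{eqn:sunit} have
$j=12^3$, so they satisfy (B$'$). Only relevant solutions need attention.

Let $(\lambda,\mu)$ be relevant, and let $m,n\in\pm2^{\Z}$ be the norms of
$\lambda,\mu$. Then $\Tr\lambda=1+m-n$, and $\lambda-\overline\lambda=w\sqrt d$
with $0\ne w\in\Z[1/2]$. Therefore
\begin{equation}\label{eqn:norm}
dw^2=(1+m-n)^2-4m=(1+n-m)^2-4n.
\end{equation}

Suppose that $d$ is as in Theorem~\ref{thm:quad} or~\ref{thm:five}, so that
$S=\{\mP\}$. Permuting and rescaling the three terms of $\lambda+\mu-1=0$ changes
neither $j(\lambda)$ nor relevance. Two of the terms share the least valuation at
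$\mP$, so we may assume that $\mu$ is a unit and $\lambda$ is integral. Thus
$n=\pm1$ and $m=\eta2^r$, with $\eta=\pm1$ and $r\ge0$, and
\begin{equation}\label{eqn:two}
dw^2=m^2+4\qquad\text{or}\qquad dw^2=m(m-4)=2^{r+2}(2^{r-2}-\eta).
\end{equation}
Suppose $r\ge5$. The first equation gives $d\equiv1\pmod8$. For even $r$ the
second gives $d\equiv\pm1\pmod8$. For odd $r$ it gives $d\equiv-2\eta\pmod{16}$,
and shows that $2\eta\equiv2^{r-1}$ is a square modulo each odd prime dividing
$d$. All these possibilities contradict the hypotheses on $d$. Hence $r\le4$.

In Theorem~\ref{thm:quad} the prime $2$ ramifies, so $\mP\in T$ and
$h_\mP(\lambda)=r\le4$. Thus (A) holds. In Theorem~\ref{thm:five} it is inert, so
$r$ is even. Substituting $m=\pm1,\pm4,\pm16$ in \eqref{eqn:two} gives
$d\in\{2,3,5,65\}$, so there is no relevant solution. Both theorems now follow
from Theorem~\ref{thm:gen}. \qed

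\section{Proof of Theorem~\ref{thm:density}}\label{sec:density}

\begin{lem}\label{lem:count}
For $X\ge2$, the number of pairs $s>t\ge0$ for which \eqref{eqn:four} has
squarefree part at most $X$ is $O(X^{3/4}\log X)$.
\end{lem}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The assertions about asymptotic FLT follow from Theorem~\ref{thm:gen} and the
first paragraph of Section~\ref{sec:quad}. In each of the six classes modulo $8$
not divisible by $4$, the squarefree integers make up the same positive
proportion $\prod_{q>2}(1-q^{-2})$. So both density statements will follow if the
squarefree $d\notin\cC$ have density zero in the integers.

The integers with no prime factor $q\equiv5\pmod8$ have density zero, because the
product of $1-1/q$ over these primes is zero by Dirichlet's theorem. The same is
true for $q\equiv7\pmod8$. We may therefore suppose that $d\notin\cC$ has a prime
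factor of each kind. By \eqref{eqn:norm}, the numbers $m,n\in\pm2^\Z$ are squares
modulo both primes. The first prime forces their exponents to be even, and the
second forces their signs to be positive. So $m=x^2$ and $n=y^2$ with
$x,y\in2^\Z$, and \eqref{eqn:norm} becomes
\[
dw^2=x^4+y^4+z^4-2x^2y^2-2y^2z^2-2z^2x^2,\qquad z=1.
\]
This form is symmetric and homogeneous of degree $4$. After permuting and
rescaling, we may take $(x,y,z)=(2^s,2^t,1)$ with $s\ge t\ge0$. The form then
factors as the product in \eqref{eqn:four}, and $s>t$ because it is positive. By
Lemma~\ref{lem:count}, such $d$ have density zero.
\end{proof}

\subsection{Two Diophantine lemmas}
We use two classical facts.
\begin{itemize}
\item If $D>1$ is not a square, the least positive solution of $x^2-Dy^2=1$
satisfies $\log x_1\ll\sqrt D\log D$ (Schur, Hua \cite{Hua}; see also
\cite{Len}).
\item (Strassman \cite[Chapter 4]{Cas}.) Let $\sum b_ix^i$ be a non-zero power
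series over $\Q_5$ with $b_i\to0$, and let $N$ be the last index at which
$v_5(b_i)$ is least. Then the series has at most $N$ zeros in $\Z_5$.
\end{itemize}

\begin{lem}\label{lem:Pell}
If $x^2-Dy^2=1$ in positive integers $x,y,D$, and $2^t\mid x$, then
$t\ll\sqrt D\log D$.
\end{lem}

\begin{proof}
Here $D$ is not a square, and $x$ is a term of the sequence $x_0=1,x_1,\dots$
with $x_{k+1}=2x_1x_k-x_{k-1}$. By induction, $x_k$ is odd for even $k$, and is
an odd multiple of $x_1$ for odd $k$. Hence $2^t\le x_1$.
\end{proof}

\begin{lem}\label{lem:RN}
Let $A,B$ be odd positive integers. The number of $s\ge1$ for which $Aw^2+B=2^s$
has a solution $w\in\Z$ is bounded by an absolute constant.
\end{lem}

\begin{proof}
We count solutions with $s\ge3$, and may assume there is one. Then $w$ is odd and
$-AB\equiv1\pmod8$. So $2$ splits as $\fp\overline\fp$ in $L=\Q(\sqrt{-AB})$, and
consequently the units of $L$ are $\pm1$. Let $\pi$ generate the least positive
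power of $\fp$ that is principal.

To each solution attach $\gamma_s=(B+w\sqrt{-AB})/2$. It has odd trace $B$ and
even norm $2^{s-2}B$, so it is integral and divisible by exactly one of
$\fp,\overline\fp$. Choose the sign of $w$ so that this is $\fp$. The element
$\gamma_s^2/B=\gamma_s-2^{s-2}$ is integral, is prime to $\overline\fp$, and has
norm $2^{2s-4}$. It therefore generates $\fp^{2s-4}$. If $s_0$ is the least
solution, it follows that $\gamma_s/\gamma_{s_0}$ generates $\fp^{s-s_0}$. So
$\gamma_s=\pm\gamma_{s_0}\pi^k$ for some $k\ge0$, and $k$ determines $s$.

Write $k=k_0+120x$ with $0\le k_0<120$. The exponent of $(\OO_L/5\OO_L)^*$
divides $120$, so $\pi^{120}=1+z$ with $z\in5\OO_L$. Moreover $z\notin\Q$, since
$\fp\ne\overline\fp$. For one of the $240$ elements
$\delta=\pm\gamma_{s_0}\pi^{k_0}$ we have
\begin{equation}\label{eqn:Skolem}
B=\Tr\bigl(\delta(1+z)^x\bigr)=\sum_{i\ge0}c_i\binom{x}{i},
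\qquad c_i=\Tr(\delta z^i).
\end{equation}
As $z,z^2$ is a basis of $L/\Q$, the number $e=\min\{v_5(c_1),v_5(c_2)\}$ is
finite. For $i\ge3$, the integrality of $z/5$ gives
$z^{i-1}\in5^{i-2}(\Z+\Z z)$. Hence $c_i\in5^{i-2}(\Z c_1+\Z c_2)$, and
\[
v_5(c_i/i!)\ \ge\ e+(i-2)-(i-1)/4\ >\ e.
\]
So the right side of \eqref{eqn:Skolem} is a power series in $x$ whose
coefficients tend to zero, and it is congruent to
$c_0+(c_1-c_2/2)x+(c_2/2)x^2$ modulo $5^{e+1}$. At least one of the coefficients
of $x$ and $x^2$ has valuation $e$. By Strassman's theorem, \eqref{eqn:Skolem}
has at most two solutions $x$ for each $\delta$. Thus there are at most $480$
values $s\ge3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}
Let $d\le X$ be the squarefree part of \eqref{eqn:four}, which we take to be
non-zero. If $t=0$, the product equals $4^{s+1}(4^{s-1}-1)$. Then
$(2^{s-1})^2-dy^2=1$ for some $y\ge1$, and Lemma~\ref{lem:Pell} gives
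$s\ll X^{1/2}\log X$.

Let $t\ge1$. The four factors are positive and odd. Any two of them have sum or
difference a power of $2$, so they are pairwise coprime. Hence $d=d_1d_2d_3d_4$,
where $d_i$ is the squarefree part of the $i$-th factor. Multiplying the factors
in pairs gives positive integers $y,y'$ with
\[
(2^s+2^t)^2-1=d_1d_2\,y^2,\qquad (2^s-2^t)^2-1=d_3d_4\,y'^2.
\]
One of $d_1d_2$, $d_3d_4$ is at most $X^{1/2}$, so $t\ll X^{1/4}\log X$ by
Lemma~\ref{lem:Pell}. Next, $A=\min\{d_3,d_4\}$ is odd and at most $X^{1/2}$, and
\[
Aw^2+(2^t\pm1)=2^s
\]
for some integer $w$ and some sign. There are $O(X^{3/4}\log X)$ choices for $t$,
$A$ and the sign. By Lemma~\ref{lem:RN}, each allows $O(1)$ values of $s$. \qed

\medskip

\noindent\textbf{Remark.} The proof of \cite[Lemma 7.4]{FS} bounds the number of
products $d_1d_2d_3d_4\le X$, for $(s,t)$ in a residue class, by the number of
values $d_1\le X$. We do not see how to obtain this from the definitions, because
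$d_1$ does not determine the product: $d_1=1$ for all $(s,t)=(2k,k+1)$ with
$k\ge2$. The argument above is independent of that step.

\end{document}
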